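\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{A Short Proof of the Structure Theorem for\\
Graphs with the Minimum Number of Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pikhurko and Razborov described the asymptotic structure of graphs that have
almost the fewest triangles for their order and size. We give a short proof of
their theorem. It does not assume Razborov's formula for the minimum triangle
density, which is obtained on the way.
\end{abstract}

\section{Introduction}

By the theorems of Mantel~\cite{Man07} and Tur\'an~\cite{Tur41}, a graph with
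more edges than the balanced complete $(r-1)$-partite graph of the same order
contains the clique $K_r$. Following an unpublished result of Rademacher,
Erd\H os~\cite{Erd55} asked how many cliques are forced. Write $g_r(m,n)$ for
the least number of copies of $K_r$ in a graph of order $n$ and size $m$. Early
bounds are due to Goodman~\cite{Goo59}, Moon and Moser~\cite{MM62}, Nordhaus and
Stewart~\cite{NS63}, Bollob\'as~\cite{Bol76}, Lov\'asz and
Simonovits~\cite{LS83}, and Fisher~\cite{Fis89}. The limit
\[
 g_r(a)=\lim_{n\to\infty}
 \frac{g_r\bigl(\floor{a\binom n2},n\bigr)}{\binom nr},\qquad a\in[0,1],
\]
was found by Razborov~\cite{Raz08} for $r=3$, by Nikiforov~\cite{Nik11} for
$r=4$, and by Reiher~\cite{Rei16} in general.

The extremal graphs for $r=3$ are built as follows. For $a\in(0,1)$, let
$t\ge1$ be the integer with $1-\frac1t<a\le1-\frac1{t+1}$, and let $c$ be the
unique number in $[\frac1{t+1},\frac1t)$ with
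\begin{equation}\label{eq:c}
 a=2tc-t(t+1)c^2.
\end{equation}
Split $[n]=\{1,\dots,n\}$ into sets $V_1,\dots,V_t$ of size $\floor{cn}$ and a
remainder $V_{t+1}$, and put $U=V_t\cup V_{t+1}$. The family $\cH_{a,n}$
consists of the graphs that arise from the complete partite graph with parts
$V_1,\dots,V_{t-1},U$ when any triangle-free graph with $|V_t|\,|V_{t+1}|$ edges
is placed on $U$. For fixed $a$ and $n\to\infty$, their edge density tends to
$a$ and their triangle density tends to
\begin{equation}\label{eq:h}
 h(a)=t(t-1)c^2\bigl(3-2(t+1)c\bigr).
\end{equation}
Both $c$ and $h$ are continuous functions of $a$. We set $h(0)=0$ and $h(1)=1$,
so that $g_3\le h$ on $[0,1]$. If $a=0$, then $\cH_{a,n}$ consists of the empty
graph. If $a=1$ or $t>\sqrt n$, then it consists of
$K_n$.\footnote{The clause about $t>\sqrt n$ is not in~\cite{PR17}, but some such
convention is needed because of the rounding: at the density of $K_n$ minus an
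edge we have $\floor{cn}=0$. The proof is the same if $\sqrt n$ is replaced by
any function that is $o(n)$ and tends to infinity.}

Our subject is the following theorem of Pikhurko and Razborov~\cite{PR17}.

\begin{theorem}\label{th:main}
For each $\eps>0$ there exist $\delta>0$ and $n_0$ with the following property.
If a graph $G$ has $n\ge n_0$ vertices, $a\binom n2$ edges and at most
$(g_3(a)+\delta)\binom n3$ triangles, then changing at most $\eps\binom n2$
adjacencies turns $G$ into a copy of a member of $\cH_{a,n}$.
\end{theorem}

Theorem~\ref{th:main} is an input to the exact results of Liu, Pikhurko and
Staden~\cite{LPS20} and to the structure theorem for larger cliques of Kim, Liu,
Pikhurko and Sharifzadeh~\cite{KLPS20}. The recent clique-to-clique theorems of
Ma, Wang and Zhu~\cite{MWZ26} and of Li, Liu and Zhang~\cite{LLZ26} also take
the triangle case as known. As far as we are aware, the proof in~\cite{PR17} has
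been the only one. It traces the case of equality through the calculations
of~\cite{Raz08}, determines the densities of all cliques, and then excludes two
five-vertex graphs by a further flag algebra inequality, for which computer code
is supplied.

The proof given here needs none of these steps. It uses only basic facts about
graph limits and the Triangle Removal Lemma, and it also shows that $g_3=h$.
There are two new ingredients. The first is the choice of the functional to be
minimized. If one minimizes the triangle density minus $h$, as in
\cite{Raz08,Nik11,Rei16}, then the Lagrange condition at a vertex contains an
unknown constant, and controlling it takes much of the work. We minimize the
maximum of a cubic polynomial instead. The Lagrange condition then says exactly
that each neighborhood satisfies the hypothesis of the theorem for $t-1$. The
second ingredient is a count of the triangles at one endpoint of a suitable
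edge, which reveals the whole structure.

The framework comes from earlier work. The two variations in
Claim~\ref{cl:var}, the double counting in Claim~\ref{cl:id} and the induction
through neighborhoods are Razborov's~\cite{Raz07,Raz08}; they were put into
weighted form in~\cite{Nik11,Rei16}, and graphons were used for this problem
in~\cite{KLPS20}. From~\cite{PR17} we take the passage from limits to graphs,
including the cloning argument of Lemma~\ref{lm:add}, and the plan of splitting
off the common neighborhood of three vertices that span one edge. Minimizing a
maximum along rays is a familiar device in the calculus of variations, going
back to Nehari~\cite{Neh60}.

In Section~\ref{se:graphons} we state the limit versions of the results
(Theorems~\ref{th:bound} and~\ref{th:struct}) and derive Theorem~\ref{th:main}
from them. The lower bound is proved in Section~\ref{se:bound}, and the case of
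equality is settled in Section~\ref{se:struct}.

\section{Graphons}\label{se:graphons}

A \emph{graphon} is a symmetric Borel function $W:\Omega^2\to[0,1]$, where
$\Omega\subseteq[0,1]$ is a Borel set with a finite, non-zero, non-atomic
measure $\mu$. It is important that we do not require $\mu(\Omega)=1$. Integrals
are taken with respect to $\mu$, and null sets are ignored in partitions. We call
$xy$ an \emph{edge} if $W(x,y)>0$, and $xyw$ a \emph{triangle} if its three pairs
are edges. A set $A$ is \emph{independent} if $W=0$ a.e.\ on $A^2$, and $A$ is
\emph{joined} to $B$ if $W=1$ a.e.\ on $A\times B$. A graphon is \emph{complete
partite} if $\Omega$ splits into finitely many pairwise joined independent sets
of positive measure.

The measures of the common neighborhood and the common non-neighborhood of
$x_1,\dots,x_k$ are
\[
 d(x_1,\dots,x_k)=\int\prod_{i}W(x_i,z)\dd z,\qquad
 \bar d(x_1,\dots,x_k)=\int\prod_{i}\bigl(1-W(x_i,z)\bigr)\dd z.
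\]
Put $\tau(x)=\int W(x,y)\,d(x,y)\dd y$ and
\[
 v=\mu(\Omega),\qquad e=\int d(x)\dd x,\qquad T=\int\tau(x)\dd x.
\]
These three numbers count vertices, ordered edges and ordered triangles.
Multiplying $\mu$ by $s>0$ multiplies them by $s$, $s^2$ and $s^3$. We write
$e(A)$ and $T(A)$ for the values of $e$ and $T$ on the restriction of $W$ to $A$.

If $v=1$, then up to isomorphism $\mu$ is the Lebesgue measure on $[0,1]$, and
the cells of any given finite partition can be taken to be intervals. For such
graphons, the \emph{cut norm} is
$\|W-W'\|_\square=\sup_{A,B}|\int_{A\times B}(W-W')|$, and the \emph{cut
distance} is its infimum over measure-preserving relabelings. A graph $G$ on
$[n]$ is identified with the step function $W_G$ given by its adjacency matrix.
We use the following standard results.
\begin{itemize}
\item[(F1)] Every sequence of graphons with $v=1$ has a subsequence that
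converges to a graphon in the cut distance \cite[Theorem~9.23]{Lov12}.
\item[(F2)] The values of $e$, and those of $T$, on two such graphons differ by
at most $3\|W-W'\|_\square$ \cite[Lemma~10.23]{Lov12}.
\item[(F3)] If graphs $G_n$ of growing order converge to $W$ in the cut
distance, then they can be labeled so that $\|W_{G_n}-W\|_\square\to0$
\cite[Lemma~5.3]{BCL08}.
\item[(F4)] A graph of order $n$ with $o(n^3)$ triangles can be made
triangle-free by deleting $o(n^2)$ edges \cite{RS78}.
\end{itemize}

We scale the measure so that the large parts of the construction have
measure~$1$. With $v=1/c$, formulas \eqref{eq:c} and \eqref{eq:h} become the
linear expressions in the next theorem.

\begin{theorem}\label{th:bound}
Let $t\ge1$ be an integer and let $W$ be a graphon with
\begin{equation}\label{eq:hyp}
 v\le t+1\qquad\text{and}\qquad e=2tv-t(t+1).
\end{equation}
Then $T\ge t(t-1)(3v-2t-2)$.
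\end{theorem}

By (F1) and (F2), this gives Razborov's theorem $g_3=h$. Call $W$
\emph{$t$-extremal} if it satisfies \eqref{eq:hyp} and the bound is attained.

\begin{theorem}\label{th:struct}
Let $W$ be $t$-extremal with $v>t$. Then $\Omega$ splits into pairwise joined
sets $A_1,\dots,A_{t-1},A$, where each $A_i$ is independent and has measure $1$,
and $T(A)=0$. If $v=t+1$, then $W$ is complete partite with $t+1$ parts of
measure $1$.
\end{theorem}

Let us deduce Theorem~\ref{th:main}. If it fails for some $\eps$, then there are
graphs $G_n$ of order $n$, for infinitely many $n$, that have edge density $a_n$
and at most $(h(a_n)+o(1))\binom n3$ triangles but violate its conclusion. By
(F1) we may assume that $G_n$ converges to a graphon $W$. Then $a_n$ tends to the
edge density $a$ of $W$. It suffices to show that $G_n$ is \emph{close} to a
member of $\cH_{a_n,n}$, meaning that after relabeling they differ in $o(n^2)$
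adjacencies. Let $H_n\in\cH_{a_n,n}$ be the complete partite graph with parts
$V_1,\dots,V_{t+1}$, or the only member of the family in the degenerate cases.

If $a=0$, then one part of $H_n$ has $n-o(n)$ vertices, so $G_n$ and $H_n$ are
both close to the empty graph. If $a=1$, then all parts of $H_n$ have $o(n)$
vertices, because $|V_{t+1}|\le cn+t$, and both graphs are close to $K_n$.

Let $0<a<1$, and let $t$ and $c$ correspond to $a$. The triangle density of $W$
is at most $h(a)$. Hence, by Theorem~\ref{th:bound}, $W$ becomes $t$-extremal
when its measure is multiplied by $1/c\in(t,t+1]$. Take the partition given by
Theorem~\ref{th:struct}, make its cells intervals, and label $G_n$ as in~(F3).

If $c=\frac1{t+1}$, then $G_n$ is close to the balanced complete $(t+1)$-partite
graph. So is $H_n$: since $c$ is continuous in $a$, it has $t+1$ parts of size
$\frac n{t+1}+o(n)$ and at most one more part, of size $o(n)$.

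If $c>\frac1{t+1}$, then $a_n$ has the same parameter $t$ for large $n$. The
sets $V_1,\dots,V_{t-1},U$ in the definition of $\cH_{a_n,n}$ can be chosen to
match the intervals $A_1,\dots,A_{t-1},A$ up to $o(n)$ vertices. By (F3), after
$o(n^2)$ changes all pairs between different sets are edges of $G_n$ and each of
$V_1,\dots,V_{t-1}$ is independent. By (F2), applied to the restrictions to $A$,
the graph $G_n[U]$ has $o(n^3)$ triangles, and by (F4) we can make it
triangle-free with $o(n^2)$ deletions. Since $G_n$ and $H_n$ both have
$(a+o(1))\binom n2$ edges, $G_n[U]$ has $|V_t|\,|V_{t+1}|+o(n^2)$ edges. As
$0<1-tc<c$, the ratio $|V_t|\,|V_{t+1}|/|U|^2$ has a limit in $(0,\frac14)$. The
next lemma makes the number of edges in $U$ exact and so completes the deduction.

\begin{lemma}\label{lm:add}
Fix $\beta\in(0,\frac14)$ and let $m\to\infty$. Let $F$ be a triangle-free graph
with $m$ vertices and $(\beta+o(1))m^2$ edges, and let $k=(\beta+o(1))m^2$ be an
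integer. Then $o(m^2)$ changes turn $F$ into a triangle-free graph with exactly
$k$ edges.
\end{lemma}

\begin{proof}
The average of $\deg x+\deg y$ over the edges $xy$ is
$\sum_x(\deg x)^2/|E(F)|\ge(4\beta-o(1))m$. Choose an edge $xy$ that attains at
least this average. Fix a small $\gamma>0$, take random disjoint vertex sets $X$
and $Y$ of size $\floor{\gamma m}$, and let $\pi$ send $X$ to $x$, send $Y$ to
$y$, and fix all other vertices. Let $F'$ consist of the pairs that $\pi$ maps
to edges of $F$. This graph is triangle-free and differs from $F$ in at most
$2\gamma m^2$ pairs. Its expected size is at least
\[
 \bigl((1-2\gamma)^2\beta+4\gamma(1-2\gamma)\beta+\gamma^2-o(1)\bigr)m^2
 =\bigl(\beta+\gamma^2(1-4\beta)-o(1)\bigr)m^2,
\]
which exceeds $k$ for large $m$. Take an outcome with at least $k$ edges and
delete the surplus. In total we make at most $(4\gamma+o(1))m^2$ changes, and
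$\gamma$ was arbitrary.
\end{proof}

\section{Proof of $T\ge t(t-1)(3v-2t-2)$}\label{se:bound}

We first recall Goodman's bound. Put $\nu=\iint W(x,y)\,\bar d(x,y)\ge0$. Since
\begin{equation}\label{eq:ie}
 \bar d(x,y)=v-d(x)-d(y)+d(x,y),
\end{equation}
the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:goodman}
 T=\nu+2\int d(x)^2-ve\ \ge\ \frac{2e^2}{v}-ve.
\end{equation}

We prove Theorem~\ref{th:bound} by induction on $t$. For $t=1$ it says that
$T\ge0$. Let $t\ge2$ and write $\lambda=t-1$. For an arbitrary graphon $W$,
define
\[
 P_W(s)=Ts^3-3\lambda es^2+3t\lambda vs-(t+1)t\lambda,
 \qquad
 M(W)=\max_{0\le s\le(t+1)/v}P_W(s).
\]
We shall show that
\begin{equation}\label{eq:M}
 M(W)\ge0\quad\text{for every graphon }W.
\end{equation}

This is enough. Indeed, let $W$ satisfy \eqref{eq:hyp} and put
$T_0=t\lambda(3v-2t-2)$. Comparing coefficients, we see that
\begin{equation}\label{eq:factor}
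 P_W(s)=(T-T_0)s^3+(s-1)^2\bigl(T_0s-(t+1)t\lambda\bigr).
\end{equation}
Since $T_0\le t\lambda v$, the last bracket is at most $0$ on $[0,(t+1)/v]$, and
it is negative there if $v<t+1$. So $T<T_0$ would make $P_W$ negative on the
whole interval, contrary to \eqref{eq:M}.

Scaling $\mu$ does not change $M$. For $v=1$, $M$ is a continuous function of
the pair $(e,T)$, which ranges over a compact set by (F1) and (F2). Thus $M$
attains its minimum over all graphons.

\begin{claim}\label{cl:var}
Suppose that $W$ minimizes $M$, that $v<t+1$, and that the maximum defining
$M(W)$ is attained only at $s=1$. Then
\begin{align}
 \tau(x)&=\lambda\bigl(2d(x)-t\bigr)&&\text{for a.e.\ vertex }x,\label{eq:V}\\
 d(x,y)&\le t-1&&\text{for a.e.\ edge }xy.\label{eq:E}
\end{align}
\end{claim}

\begin{proof}
We use two perturbations $W_\eps$, with $\eps>0$ small, that preserve $v$. For
each of them, $P_{W_\eps}=P_W+\eps R+O(\eps^2)$ uniformly on $[0,(t+1)/v]$, where
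$R$ is a polynomial. We must have $R(1)\ge0$. Otherwise $R$ is below a negative
constant near $1$, while away from $1$ the polynomial $P_W$ is below $M(W)$ by a
fixed amount, so $M(W_\eps)<M(W)$ for small $\eps$.

First, replace $\mu$ by $(1+\eps\phi)\mu$, where $\phi$ is bounded and
$\int\phi=0$. Then $R(1)=3\int\phi(x)(\tau(x)-2\lambda d(x))$. As $\phi$ is
arbitrary, $\tau(x)-2\lambda d(x)$ is constant a.e. The point $s=1$ is an
interior maximum, so $0=P_W'(1)=3(T-2\lambda e+t\lambda v)$. Hence the constant
is $-t\lambda$.

Second, multiply $W$ by $1-\eps$ on the set $S=\{(x,y):d(x,y)>\lambda\}$. Then
$R(1)=-3\iint_SW(x,y)(d(x,y)-\lambda)$, so $W=0$ a.e.\ on $S$.
\end{proof}

The \emph{neighborhood} $W_x$ of $x$ is the function $W$ with the measure
$W(x,\cdot)\mu$. Its parameters $v$, $e$ and $T$ are $d(x)$, $\tau(x)$ and
\[
 \kappa(x)=\iint W(x,y)W(x,w)W(y,w)\,d(x,y,w)\dd y\dd w.
\]

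\begin{claim}\label{cl:id}
Suppose that $W$ satisfies \eqref{eq:V} and \eqref{eq:E}. Then for a.e.\ $x$ we
have $d(x)\le t$, and $W_x$ satisfies \eqref{eq:hyp} with $t-1$ in place of $t$.
Moreover, $vP_W(1)=3I_1+I_2+I_3$, where
\begin{align*}
 I_1&=\iint W(x,y)\,\bar d(x,y)\,\bigl(\lambda-d(x,y)\bigr),\\
 I_2&=\iiint W(x,y)W(x,w)W(y,w)\,\bar d(x,y,w),\\
 I_3&=\int\bigl(\kappa(x)-\lambda(t-2)(3d(x)-2t)\bigr),
\end{align*}
and the three integrands are non-negative a.e.
\end{claim}

\begin{proof}
By \eqref{eq:E} we have $0\le\tau(x)\le\lambda d(x)$, so \eqref{eq:V} gives
$t/2\le d(x)\le t$. Also, \eqref{eq:V} is precisely the equation in
\eqref{eq:hyp} for $W_x$ and $t-1$. The induction hypothesis now says that the
integrand of $I_3$ is non-negative. For $I_1$ this follows from \eqref{eq:E},
and for $I_2$ it is obvious.

Put $Q=\iint W(x,y)\,d(x,y)^2$. Expanding $\bar d$ by inclusion and exclusion,
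as in \eqref{eq:ie}, we get
\begin{align*}
 I_1&=\lambda\Bigl(ve-2\int d(x)^2+T\Bigr)-vT+2\int d(x)\tau(x)-Q,\\
 I_2&=vT-3\int d(x)\tau(x)+3Q-\int\kappa(x),\\
 I_3&=\int\kappa(x)-\lambda(t-2)(3e-2tv).
\end{align*}
Therefore $3I_1+I_2+I_3$ equals
\[
 3\lambda ve+(3\lambda-2v)T+3\int d(x)\bigl(\tau(x)-2\lambda d(x)\bigr)
 -\lambda(t-2)(3e-2tv).
\]
By \eqref{eq:V}, the integral here is $-t\lambda e$, and $T=\lambda(2e-tv)$.
Substituting, we obtain $\lambda v\bigl(2tv-e-t(t+1)\bigr)$. The same formula for
$T$ shows that this is $vP_W(1)$.
\end{proof}

To prove \eqref{eq:M}, let $W$ minimize $M$. The maximum of $P_W$ is not attained
at $0$, since $P_W'(0)>0$. Suppose that it is not attained at the right endpoint
either. A non-constant polynomial of degree at most $3$ has at most one local
maximum, so the point of maximum is unique. Scale $\mu$ so that this point is
$s=1$. Then $v<t+1$, and Claims~\ref{cl:var} and~\ref{cl:id} give
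$M(W)=P_W(1)\ge0$.

Now suppose that the maximum is attained at the right endpoint. Scale $\mu$ so
that $v=t+1$, and put $D=e/v$. Then $M(W)/v=T/v-3\lambda D+2t\lambda$. The
inequality $P_W'(1)\ge0$ reads $T/v\ge2\lambda D-t\lambda$, and
\eqref{eq:goodman} reads $T/v\ge2D^2-(t+1)D$. They give, respectively,
\[
 M(W)/v\ge\lambda(t-D)\qquad\text{and}\qquad M(W)/v\ge2(D-t)(D-t+1).
\]
The first bound is non-negative if $D\le t$, and the second if $D\ge t$. This
proves \eqref{eq:M} and Theorem~\ref{th:bound}.

\section{Proof of Theorem~\ref{th:struct}}\label{se:struct}

We begin with the familiar case of equality in Goodman's bound.

\begin{lemma}\label{lm:partite}
{\rm(i)} If $\nu=0$ and $d(x)\le v-\eta$ a.e.\ for some $\eta>0$, then $W$ is
complete partite.

{\rm(ii)} If $(v,e,T)=(k,\,k(k-1),\,k(k-1)(k-2))$ for an integer $k\ge1$, then
$W$ is complete partite with $k$ parts of measure $1$.
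\end{lemma}

\begin{proof}
(i) By Fubini's theorem, there is $z$ with $d(z)\le v-\eta$ such that
\begin{align*}
 W(x,y)\bigl(1-W(x,z)\bigr)\bigl(1-W(y,z)\bigr)&=0,\\
 W(z,y)\bigl(1-W(z,x)\bigr)\bigl(1-W(y,x)\bigr)&=0
\end{align*}
for a.e.\ $(x,y)$. The set $B=\{x:W(x,z)<1\}$ has measure at least $\eta$. It is
independent by the first equation, and it is joined to its complement by the
second. Removing $B$ preserves the hypotheses with the same $\eta$, so finitely
many such steps exhaust $\Omega$.

(ii) Equality holds in \eqref{eq:goodman}, so $\nu=0$ and $d(x)=k-1=v-1$ a.e.
Now apply~(i).
\end{proof}

\begin{claim}\label{cl:eq}
Every $t$-extremal graphon satisfies \eqref{eq:E}. If $t\ge2$ and $v<t+1$, then
it also satisfies \eqref{eq:V}, and $I_1=I_2=I_3=0$.
\end{claim}

\begin{proof}
If $t=1$, then \eqref{eq:E} follows from $T=0$. If $v=t+1$, then it follows from
Lemma~\ref{lm:partite}(ii) with $k=t+1$. In the remaining case,
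\eqref{eq:factor} shows that $M(W)=0$ and that this maximum is attained only at
$s=1$. By \eqref{eq:M}, $W$ minimizes $M$, so Claims~\ref{cl:var}
and~\ref{cl:id} apply.
\end{proof}

Let $W$ be as in Theorem~\ref{th:struct}. If $v=t+1$, then we are done by
Lemma~\ref{lm:partite}(ii). If $t=1$ and $v<2$, then we take $A=\Omega$. So
assume that $t\ge2$ and $t<v<t+1$. By Claims~\ref{cl:eq} and~\ref{cl:id}, we have
\eqref{eq:V} and \eqref{eq:E}, and $d(x)\le t<v$ a.e. Furthermore,
\begin{align}
 d(x,y)&=\lambda&&\text{for a.e.\ edge $xy$ with }\bar d(x,y)>0,\label{eq:1}\\
 \bar d(x,y,w)&=0&&\text{for a.e.\ triangle }xyw,\label{eq:2}\\
 d(x,y,w)&\le t-2&&\text{for a.e.\ triangle }xyw.\label{eq:3}
\end{align}
Here \eqref{eq:1} and \eqref{eq:2} restate $I_1=0$ and $I_2=0$. The equality
$I_3=0$ says that $W_x$ is $(t-1)$-extremal for a.e.\ $x$, and \eqref{eq:3} is
\eqref{eq:E} for $W_x$, which holds by Claim~\ref{cl:eq}.

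\medskip\noindent{\bf Case 1:} $\nu=0$.
By Lemma~\ref{lm:partite}(i), $W$ is complete partite. A vertex $x$ in a part of
measure $m$ has $d(x)=v-m$ and $\tau(x)=e-2m(v-m)$. By \eqref{eq:hyp}, equation
\eqref{eq:V} becomes
\[
 (m-1)(m-v+t)=0.
\]
There is at most one part of measure $v-t$, since an edge between two of them
would have $d(x,y)=2t-v>t-1$. As $v$ is not an integer, there is exactly one,
and there are $t$ parts of measure $1$. We let $A$ be the union of the small
part and one other part.

\medskip\noindent{\bf Case 2:} $\nu>0$.
By \eqref{eq:1} and Fubini's theorem, we can fix an edge $xy$ with
$d(x,y)=\lambda$ such that \eqref{eq:V} holds at $x$ and $y$ and, for a.e.\ $w$,
the statements \eqref{eq:E}, \eqref{eq:2} and \eqref{eq:3} hold for $xw$, $yw$
and $xyw$. Put $f=W(x,\cdot)$, $g=W(y,\cdot)$ and
\[
 p=fg,\qquad q_1=f(1-g),\qquad q_2=(1-f)g,\qquad q_3=(1-f)(1-g).
\]
These four functions add up to $1$. Also, $\int p=\lambda$ and
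$\int q_1=d(x)-\lambda$.

We count the triangles at $x$. Write
$\langle\phi,\psi\rangle=\iint\phi(w)W(w,z)\psi(z)$. Since $f=p+q_1$,
\[
 \tau(x)=\langle f,f\rangle
 =\langle p,p\rangle+\langle p,q_1\rangle+\langle q_1,f\rangle.
\]
By \eqref{eq:3}, the bound $W\le1$ and \eqref{eq:E}, respectively,
\begin{align*}
 \langle p,p\rangle&=\int p(w)\,d(x,y,w)\dd w\le\lambda(t-2),\\
 \langle p,q_1\rangle&\le\int p\cdot\int q_1=\lambda\bigl(d(x)-\lambda\bigr),\\
 \langle q_1,f\rangle&=\int q_1(w)\,d(x,w)\dd w\le\lambda\bigl(d(x)-\lambda\bigr).
\end{align*}
The right-hand sides add up to $\lambda(2d(x)-t)$, which is $\tau(x)$ by
\eqref{eq:V}. So all three bounds are equalities. In particular,
$p(w)(1-W(w,z))q_j(z)=0$ a.e.\ for $j=1$. The same holds for $j=2$ by symmetry,
and for $j=3$ by \eqref{eq:2}. Adding these, we get
\[
 p(w)\bigl(1-W(w,z)\bigr)\bigl(1-p(z)\bigr)=0\quad\text{a.e.}
\]
Thus $\{p>0\}$ is joined to $\{p<1\}$. Almost every vertex in both sets has
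degree $v$, so their intersection is null. Hence $p$ is a.e.\ the indicator of a
set $C$, which is joined to $A=\Omega\setminus C$ and satisfies
\[
 \mu(C)=t-1,\qquad e(C)=\langle p,p\rangle=(t-1)(t-2).
\]

For almost every edge inside $A$, the set $C$ already uses up the allowance in
\eqref{eq:E}. Therefore $T(A)=0$. With $u=\mu(A)$ we now have $v=\lambda+u$ and
\[
 e=\lambda(t-2)+2\lambda u+e(A),\qquad
 T=T(C)+3\lambda(t-2)u+3\lambda e(A).
\]
Substitute these into $P_W(1)=0$, which holds by \eqref{eq:factor}. The terms
with $u$ and $e(A)$ cancel, leaving
\[
 T(C)=(t+1)t\lambda-6\lambda^2=(t-1)(t-2)(t-3).
\]
By Lemma~\ref{lm:partite}(ii) with $k=t-1$, the set $C$ splits into pairwise
joined independent sets $A_1,\dots,A_{t-1}$ of measure $1$. This proves
Theorem~\ref{th:struct}, and with it Theorem~\ref{th:main}.

\end{document}
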